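\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\GP}{\mathbf{GP}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bV}{\mathbf V}
\newcommand{\ie}{\mathbf{ie}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Prim}{\operatorname{Prim}}
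\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\head}[1]{\bigskip\noindent\textsf{\textbf{#1}}}

\title{Splitting the Indicator Hopf Monoid of Generalized Permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ardila and Sanchez proved that the Hopf monoid $\GP^+$ of extended generalized permutahedra descends to indicator functions, and that the quotient $\I(\GP^+)$ is a terminal object. We prove that in characteristic zero this quotient is a direct factor: $\GP^+$ is the categorical product of $\I(\GP^+)$ and a shuffle Hopf monoid. The same holds for bounded generalized permutahedra, polymatroids, matroids, posets, and preposets. Thus the polyhedra themselves have a universal property. As a consequence, a connected Hopf monoid of at most continuum dimension embeds in $\GP^+$ if and only if it is commutative.

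For polytopes and for matroids, we show that the indicator Hopf monoid is Koszul and characterize it as a terminal object. We also show that the splitting fails in every positive characteristic, and that it fails for some minor-closed class of matroids.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Generalized permutahedra and their indicator functions}

Aguiar and Ardila \cite{AA} made the extended generalized permutahedra into a commutative Hopf monoid $\GP^+$. It contains the Hopf monoids $\GP$ of bounded generalized permutahedra, $\mathbf M$ of matroids, $\mathbf P$ of posets, and $\mathbf{PP}$ of preposets. Let $\ie\subset\GP^+$ consist of the linear combinations of polyhedra whose indicator functions add up to zero. The main theorem of Ardila and Sanchez \cite[Theorem A]{AS} says that $\ie$ is a Hopf ideal. Hence every Hopf submonoid $\bH\subseteq\GP^+$ has a Hopf quotient
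\[
\pi:\bH\longrightarrow\I(\bH)=\bH/(\ie\cap\bH).
\]
They identify $\I(\GP^+)$ with the Hopf monoid $\mathbf{w\Sigma}^*$ of weighted ordered set partitions. They deduce that it is terminal among Hopf monoids with a character into the ring $\F\{t\}$ of polynomials with real exponents, and they offer this as a partial explanation of why so many Hopf monoids involve generalized permutahedra.

Their universal morphism takes values in the quotient, and it need not be injective.

\medskip\noindent\textbf{Question.} Do the polyhedra themselves have a universal property? Which Hopf monoids embed in $\GP^+$?

\medskip
For polytopes and matroids, where most applications lie, their theorem shows that $\I(\bH)$ exists but does not characterize it.

\medskip\noindent\textbf{Question.} What characterizes $\I(\GP)$ and $\I(\mathbf M)$, and how are $\GP$ and $\mathbf M$ built from them?

\subsection{The structure of the Hopf monoid of generalized permutahedra}

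We answer both questions. Hopf monoids are connected throughout, and the ground field $\F$ has characteristic $0$ unless we say otherwise.

Our results apply to the Hopf submonoids of $\GP^+$ that are closed under a free product operation. We call them \textbf{$\square$-closed} (Definition \ref{def:closed}), and they come in two types.

$\bullet$ The \textbf{unbounded type} includes $\GP^+$, $\mathbf P$, and $\mathbf{PP}$.

$\bullet$ The \textbf{bounded type} includes $\GP$, lattice generalized permutahedra, real polymatroids, integer polymatroids, $\mathbf M$, and the matroids representable over a fixed infinite field.

\head{The splitting theorem.} Let $\bV$ be a species with $\bV[\emptyset]=0$. An \textbf{infinitesimal character} from a Hopf monoid $\bK$ to $\bV$ is a morphism of species that kills all products of two elements on nonempty sets. These correspond to Hopf morphisms from $\bK$ to the shuffle Hopf monoid $\mathbf{Sh}(\bV)$.

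\begin{maintheorem}\label{A}
Let $\bH\subseteq\GP^+$ be $\square$-closed, and let $\bV=\Prim(\bH)\cap\ie$ be its species of primitive inclusion-exclusion relations.
\begin{enumerate}
\item There is an infinitesimal character $\rho:\bH\to\bV$ that is the identity on $\bV$.
\item Fix such a $\rho$. For every Hopf monoid $\bK$, Hopf morphism $g:\bK\to\I(\bH)$, and infinitesimal character $\theta:\bK\to\bV$, there is a unique Hopf morphism $f:\bK\to\bH$ with $\pi f=g$ and $\rho f=\theta$. That is,
\[
\bH\cong\I(\bH)\times\mathbf{Sh}(\bV),
\]
where $\times$ is the product in the category of connected Hopf monoids.
\item The quotient map $\pi$ has a section that is a Hopf morphism.
\end{enumerate}
\end{maintheorem}

The categorical product is not the tensor product; it is dual to the free product of algebras. Combined with \cite{AS}, Theorem \ref{A} says that $\GP^+$ itself is the terminal Hopf monoid with a character into $\F\{t\}$ and an infinitesimal character into $\bV$.

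\head{Polytopes and matroids.} Following Dupont, Fink, and Moci \cite{DFM}, call a character $\nu:\bK\to\F\{t\}$ a \textbf{norm} if $\nu=m\circ(\nu\otimes\nu)\circ\Delta_{S,T}$ for all $S$ and $T$, where $m$ is multiplication. The character $\zeta(P)=t^r$, where $r$ is the coordinate sum on $P$, is a norm on $\GP$ and on $\I(\GP)$.

\begin{maintheorem}\label{B}
Let $\bH$ be $\square$-closed of bounded type, and let $\Lambda\subseteq\R$ be the set of points that occur as its members on a one-element set.
\begin{enumerate}
\item The pair $(\I(\bH),\zeta)$ is terminal among Hopf monoids with a norm whose values on one-element sets lie in the span of $\{t^\lambda:\lambda\in\Lambda\}$.
\item The comonoid $\I(\bH)$ is Koszul: its cobar cohomology on an $n$-element set is concentrated in degree $n$. There it has a basis indexed by the real numbers that are sums of $n$ elements of $\Lambda$.
\end{enumerate}
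\end{maintheorem}

In particular, $\I(\GP)$ is the terminal Hopf monoid with a norm. For matroids, $\Lambda=\{0,1\}$, and we obtain a presentation of the valuations under convolution by two generators and three quadratic relations (Corollary \ref{cor:pres}).

\head{The Hopf monoids that embed.} We can now list all Hopf submonoids of $\GP^+$ and $\GP$ up to isomorphism.

\begin{maintheorem}\label{C}
Let $\bK$ be a connected Hopf monoid.
\begin{enumerate}
\item $\bK$ embeds in $\GP^+$ if and only if it is commutative and $\dim\bK[I]\le2^{\aleph_0}$ for all $I$.
\item $\bK$ embeds in $\GP$ if and only if, in addition, it has a norm that is injective on one-element sets.
\end{enumerate}
\end{maintheorem}

These embeddings, like the sections of Theorem \ref{A}, are linear: they may send a basis element to a linear combination of polyhedra.

\head{The limits of the splitting theorem.} One would like $\pi$ to split for every Hopf submonoid and over every field. Both statements are false.

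\begin{maintheorem}\label{D}
\begin{enumerate}
\item Let $\F$ have positive characteristic, and let $\bH\subseteq\GP^+$ be a Hopf submonoid containing $\mathbf M$ or $\mathbf P$. Then $\pi$ has no section, even as a morphism of monoids.
\item In characteristic $0$, there is a class of matroids, closed under minors and direct sums, for which $\pi$ has no Hopf section.
\end{enumerate}
\end{maintheorem}

So for $\GP^+$, $\GP$, $\mathbf M$, $\mathbf P$, and $\mathbf{PP}$, the quotient splits exactly in characteristic $0$. We do not classify all submonoids that split; in particular we leave open the graphic and the binary matroids.

\subsection{Related work}

Derksen and Fink \cite{DF} proved a Hopf algebra form of \cite[Theorem A]{AS} and found bases for the valuations. Bastidas \cite{Bas} treated the translation-invariant quotient of $\GP$. Elias, Miyata, Proudfoot, and Vecchi \cite{EMPV} categorified Theorems A and C of \cite{AS}. To our knowledge, the splitting of $\pi$, the Koszul property, and the embedding criterion have not appeared before.

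Our main tool comes from Crapo and Schmitt \cite{CS1}. They introduced the free product of matroids, its extremal property, and free separators, and proved that the coalgebra of \emph{isomorphism classes} of matroids is cofree in characteristic $0$. In \cite{CS2} they found the primitive elements for labeled matroids. Section \ref{sec:free} carries their ideas over to real and unbounded polyhedra, using standard operations on submodular functions \cite{Fu}; see also \cite{BdM,Cs} on cyclic flats. The Hopf monoids $\mathbf M$ and $\GP$ are not cofree, and Theorem \ref{thm:cobar} measures the failure.

In the unbounded type the free product is an ordinal sum. There the vanishing in Theorem \ref{thm:cobar} also follows from the rigidity theorem of Loday and Ronco \cite{LR}, in Foissy's version for species \cite[Theorem 11]{Fo1}. Foissy, Malvenuto, and Patras \cite{FMP} used that method for preposets, and Foissy \cite[Theorem 8.1.9]{Fo2} shows that commutative cofree Hopf monoids are shuffle Hopf monoids. Foissy and Unterberger \cite{FU} lifted characters along the map from rooted forests to shuffles. Thus the unbounded case of Theorem \ref{A} is close to known techniques, and the main new work is in the bounded case.

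For lattice polytopes, Theorem \ref{B}.1 is a Hopf theoretic form of the known description of indicator functions by equivariant $K$-theory and piecewise Laurent polynomials; see \cite{Mo} and \cite[Appendix A]{EHL}. Our proof does not use that description.

\subsection{Outline}

Section \ref{sec:back} fixes notation and recalls what we need from \cite{AS}. Section \ref{sec:free} constructs free products, and Section \ref{sec:cobar} uses them to compute cobar cohomology. We prove Theorem \ref{A} in Section \ref{sec:split}, Theorems \ref{B} and \ref{C} in Section \ref{sec:univ}, and Theorem \ref{D} in Section \ref{sec:limits}. The Appendix contains two standard lemmas on primitive elements.

\section{Background}\label{sec:back}

\subsection{Hopf monoids}

We follow \cite{AA,AM}, allowing infinite-dimensional components. We write $\bK_+$ for the part of $\bK$ on nonempty sets, $\bK_+^2$ for the span of the products of two such elements, and $\Prim(\bK)\subseteq\bK_+$ for the elements killed by every $\Delta_{S,T}$ with $S,T\neq\emptyset$. Throughout, $n=|I|$.

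For a positive monoid $\mathbf q$, Hopf morphisms from $\bK$ to the cofree Hopf monoid $\mathcal T^\vee(\mathbf q)$ correspond bijectively to multiplicative maps $\bK_+\to\mathbf q$ \cite[Theorem 11.23]{AM}. Taking $\mathbf q=\bV$ with zero product gives $\mathbf{Sh}(\bV)$. Taking $\mathbf q[I]=\F\{t\}$ for $I\ne\emptyset$ gives $\mathbf{w\Sigma}^*$.

A \textbf{flag} $F$ of length $\ell(F)=k$ is a chain $\emptyset=F_0\subsetneq\cdots\subsetneq F_k=I$, with blocks $S_i=F_i\setminus F_{i-1}$. We identify $F$ with the set $\{F_1,\dots,F_{k-1}\}$ and write $\Delta_F=\Delta_{S_1,\dots,S_k}$. The subsets of $I$ comparable with every $F_i$ form a lattice $\cL_F$, which is the union of the intervals $[F_{i-1},F_i]$.

\subsection{Generalized permutahedra}

Write $x(A)=\sum_{i\in A}x_i$. An extended generalized permutahedron $P\subseteq\R^I$ is encoded by $z_P(A)=\sup_{x\in P}x(A)$. This gives a bijection with the submodular functions $z:2^I\to\R\cup\{\infty\}$ with $z(\emptyset)=0$ and $z(I)<\infty$ \cite{AA,Fu}. We call $z_P(I)$ the \textbf{rank} of $P$. For polyhedra of equal rank, $P\subseteq P'$ if and only if $z_P\le z_{P'}$.

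The product in $\GP^+$ is the Cartesian product. The coproduct $\Delta_FP$ is zero unless all $z_P(F_i)$ are finite. In that case it is $Q_1\otimes\cdots\otimes Q_k$, where
\begin{equation}\label{eq:cop}
z_P(F_{i-1}\cup A)=\sum_{j<i}z_{Q_j}(S_j)+z_{Q_i}(A)\qquad\text{for }A\subseteq S_i.
\end{equation}
So $\Delta_FP$ records exactly the restriction of $z_P$ to $\cL_F$.

A matroid is identified with the polytope of its rank function. A (pre)poset is identified with the cone whose function is $0$ on lower ideals and $\infty$ elsewhere. A \textbf{family} $\cH$ is a collection of extended generalized permutahedra whose span $\bH$ is a Hopf submonoid. We write $[P]=\pi(P)$.

\subsection{The indicator Hopf monoid}

Let $\zeta(P)=t^{z_P(I)}$. Define $\Psi=\sum_F\zeta^{\otimes\ell(F)}\circ\Delta_F:\GP^+\to\mathbf{w\Sigma}^*$, where the term for $F$ lies in the summand indexed by $F$. This is the Hopf morphism corresponding to the character $\zeta$.

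\begin{theorem}[\cite{AS}; see also \cite{DF}]\label{thm:AS}
The species $\ie$ is a Hopf ideal, and $\ker\Psi=\ie$. For every Hopf monoid $\bK$, the map $g\mapsto\zeta g$ is a bijection from Hopf morphisms $\bK\to\I(\GP^+)$ to characters $\bK\to\F\{t\}$.
\end{theorem}

The normalization in \cite{AS} uses a different character, so we explain how this one follows. There is a linear functional taking the value $1$ on the indicator function of every nonempty polyhedron \cite[Theorem I.7.4]{Bar}. Applying it in each hyperplane $x(I)=r$ shows that $\zeta$ kills $\ie$. Since $\ie$ is a coideal, $\Psi$ kills $\ie$ too. By \cite[Section 4.2]{AS}, $\I(\GP^+)$ is spanned by the \emph{plates}, the cones whose function $z$ is finite exactly on one flag. The image of a plate under $\Psi$ is its own weighted flag plus shorter weighted flags. So $\Psi$ induces an isomorphism $\I(\GP^+)\cong\mathbf{w\Sigma}^*$.

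\begin{lemma}\label{lem:noprim}
If $n\ge2$, then $\I(\GP)[I]$ has no nonzero primitive elements.
\end{lemma}

\begin{proof}
Let $u$ be primitive. The terms of $\Psi(u)$ with $\ell(F)\ge2$ vanish. The remaining term is $\zeta(u)=m(\zeta\otimes\zeta)\Delta_{S,T}u=0$, because $\zeta$ is a norm on $\GP$. So $u=0$.
\end{proof}

\section{Free products of generalized permutahedra}\label{sec:free}

\subsection{The free product in a box}

Let $J$ be either $\R$ or a compact interval $[a,b]$ with $a<b$. For $A,B\subseteq I$, put
\[
\delta(A,B)=\sup_{x\in J^I}\big(x(A)-x(B)\big).
\]
For $J=[a,b]$ this is $b|A\setminus B|-a|B\setminus A|$. For $J=\R$ it is $0$ if $A=B$ and $\infty$ otherwise. The following properties are clear for $J=\R$, and can be checked one element at a time for $J=[a,b]$.
\begin{enumerate}
\item[(i)] $\delta(A,C)\le\delta(A,B)+\delta(B,C)$, with equality if $A\subseteq B\subseteq C$ or $A\supseteq B\supseteq C$.
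\item[(ii)] $\delta(A,A)=0$, and $\delta(A,B)+\delta(B,A)>0$ for $A\ne B$.
\item[(iii)] $\delta(A,B)+\delta(A',B')\ge\delta(A\cup A',B\cup B')+\delta(A\cap A',B\cap B')$.
\end{enumerate}
A polyhedron $P\in\GP^+[I]$ lies in $J^I$ if and only if $z=z_P$ satisfies
\begin{equation}\label{eq:lip}
z(A)\le z(B)+\delta(A,B)\qquad\text{for all }A,B.
\end{equation}
Necessity is clear. For sufficiency, the pairs $(\{i\},\emptyset)$ and $(I\setminus i,I)$ give $x_i\le b$ and $x_i\ge a$.

\begin{proposition}\label{prop:free}
Let $F$ be a flag, and let $Q_i\subseteq J^{S_i}$ be extended generalized permutahedra. Let $y$ be the function on $\cL_F$ given by the right side of \eqref{eq:cop}. Then
\begin{equation}\label{eq:free}
\hat y(A)=\min_{B\in\cL_F}\big(y(B)+\delta(A,B)\big)
\end{equation}
defines the largest extended generalized permutahedron $P\subseteq J^I$ with $\Delta_FP=Q_1\otimes\cdots\otimes Q_k$.
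\end{proposition}

\begin{proof}
The function $y$ is submodular on $\cL_F$, since incomparable members of $\cL_F$ lie in a common interval $[F_{i-1},F_i]$. It satisfies \eqref{eq:lip} within each interval. Members of different intervals are nested, so we can pass through the sets $F_i$ between them and use the equality case of (i). Thus $y$ satisfies \eqref{eq:lip} on all of $\cL_F$, and therefore $\hat y=y$ on $\cL_F$.

If $B$ and $B'$ attain the minimum for $A$ and $A'$, then (iii) and the submodularity of $y$ give
\[
\hat y(A)+\hat y(A')\ge y(B\cup B')+\delta(A\cup A',B\cup B')+y(B\cap B')+\delta(A\cap A',B\cap B').
\]
So $\hat y$ is submodular. It satisfies \eqref{eq:lip} by (i). Finally, any extension of $y$ that satisfies \eqref{eq:lip} is at most $\hat y$.
\end{proof}

We call this polyhedron the \textbf{free product} $Q_1\sq\cdots\sq Q_k$ in $J$. It equals $P'=(Q_1\sq\cdots\sq Q_{k-1})\sq Q_k$. Indeed, $P'$ has the required coproduct, so it is contained in the free product. Conversely, if $P\subseteq J^I$ has that coproduct, then $P|_{F_{k-1}}\subseteq Q_1\sq\cdots\sq Q_{k-1}$, so $P\subseteq P|_{F_{k-1}}\sq Q_k\subseteq P'$ by \eqref{eq:free}.

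\begin{definition}\label{def:closed}
For a family $\cH$, let $\cH_J$ consist of the members with all coordinates in $J$. Call $J$ \textbf{admissible} if $\cH_J$ is closed under free products in $J$. The family and its span are \textbf{$\square$-closed of unbounded type} if $\R$ is admissible. They are \textbf{$\square$-closed of bounded type} if every finite subset of $\cH$ lies in $\cH_J$ for some admissible compact $J$.
\end{definition}

\begin{example}
For $J=\R$, the free product of (pre)posets is their ordinal sum. For $J=[0,1]$ and matroids on $S$ and $T$, formula \eqref{eq:free} becomes
\[
\hat y(A)=\min\{z_1(A\cap S)+|A\cap T|,\ z_1(S)+z_2(A\cap T)\}.
\]
This is the Crapo--Schmitt free product, which preserves representability over any infinite field \cite[Section 4]{CS1}. For $\GP$ and lattice polytopes use $J=[-N,N]$, and for polymatroids use $J=[0,N]$, where $N$ is a large integer. This covers the examples in the introduction.
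\end{example}

\subsection{Free separators}

Fix $J$ and $P\subseteq J^I$, and write $z=z_P$. When $\Delta_FP\ne0$, let $P_F$ be the free product of the factors of $\Delta_FP$. Then $P_F\supseteq P$, and
\begin{equation}\label{eq:PF}
z_{P_F}(A)=\min_{B\in\cL_F}\big(z(B)+\delta(A,B)\big).
\end{equation}
Call $Z\subseteq I$ \textbf{essential} if $z(Z)<\infty$ and $z(Z)<z(B)+\delta(Z,B)$ for all $B\ne Z$. For matroids in $[0,1]$ these are the cyclic flats. For $J=\R$ they are all the sets on which $z$ is finite.

Let $\Sep(P)$ be the poset of proper nonempty subsets $S\subset I$ such that $z(S)<\infty$ and $S$ is comparable with every essential set.

\begin{lemma}\label{lem:sep}
We have $\Delta_FP\ne0$ and $P_F=P$ if and only if $F$ is a chain in $\Sep(P)$.
\end{lemma}

\begin{proof}
We may assume that all $z(F_i)$ are finite. We must show that $P_F=P$ if and only if every essential set lies in $\cL_F$.

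Suppose that $P_F=P$ and that $A$ is essential. The minimum in \eqref{eq:PF} equals $z(A)$, so it can only be attained at $B=A$. Hence $A\in\cL_F$.

For the converse, consider the sets on which $z$ is finite, and write $B\preceq A$ if $z(A)=z(B)+\delta(A,B)$. This relation is transitive by (i) and \eqref{eq:lip}, and it is reflexive and antisymmetric by (ii). Its minimal elements are the essential sets. So whenever $z(A)<\infty$,
\begin{equation}\label{eq:ess}
z(A)=z(Z)+\delta(A,Z)\qquad\text{for some essential }Z.
\end{equation}
If all essential sets lie in $\cL_F$, this gives $z_{P_F}\le z$, and so $P_F=P$.
\end{proof}

\begin{lemma}\label{lem:tri}
One of the following holds.
\begin{enumerate}
\item $\Sep(P)$ is empty.
\item Some member of $\Sep(P)$ is comparable with all the others.
\item $J$ is compact, $\Sep(P)$ consists of all proper nonempty subsets of $I$, and $z(A)=\min\{\delta(A,\emptyset),\,z(I)+\delta(A,I)\}$. At most one $P$ of each rank has this form.
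\end{enumerate}
\end{lemma}

\begin{proof}
If $J=\R$, the members of $\Sep(P)$ are essential, so they form a chain. Now let $J$ be compact. If no proper nonempty set is essential, we are in case 3 by \eqref{eq:lip} and \eqref{eq:ess}.

Otherwise, fix a proper nonempty essential set $Z$, and suppose $\Sep(P)\ne\emptyset$. Each member of $\Sep(P)$ is contained in $Z$ or contains $Z$. Comparability with a fixed set is preserved by unions and intersections. So if some members are contained in $Z$, their union lies in $\Sep(P)$ and is comparable with all members. If none are, the intersection of all members has these properties.
\end{proof}

\section{Cobar cohomology}\label{sec:cobar}

The \textbf{cobar complex} of a connected comonoid $\mathbf C$ on a nonempty set $I$ has terms
\[
\Omega^k(\mathbf C)[I]=\bigoplus_{\ell(F)=k}\mathbf C[S_1]\otimes\cdots\otimes\mathbf C[S_k],\qquad1\le k\le n.
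\]
The differential $d$ applies $(-1)^{i-1}\Delta_{A,B}$ to the $i$th factor, and sums over all $i$ and all decompositions $S_i=A\sqcup B$ into nonempty sets. We write $\Ho^k(\mathbf C)[I]$ for its cohomology.

For $x\in\mathbf C[I]$, the cochain $dx$ lists the proper coproducts of $x$, so $\Ho^1=\Prim$. The vanishing of $\Ho^2$ means that every list of tensors satisfying the coassociativity constraints is the list of coproducts of some element.

Fix a linear order on $I$, so that each complete flag has a sign. For a family $\cH$, the space $\Omega^n(\bH)[I]$ has a basis of pairs $(F,w)$, where $F$ is a complete flag and $w\in\R^I$ is a list of one-element members of $\cH$. Put $\epsilon(F,w)=\operatorname{sgn}(F)\,t^{w(I)}$.

\begin{theorem}\label{thm:cobar}
Let $\bH$ be $\square$-closed, and let $n\ge2$.
\begin{enumerate}
\item In the unbounded type, $\Ho^k(\bH)[I]=0$ for all $k\ge2$.
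\item In the bounded type, $\Ho^k(\bH)[I]=0$ for $1<k<n$, and $\epsilon$ induces an injection $\Ho^n(\bH)[I]\to\F\{t\}$.
\end{enumerate}
In particular, $\Ho^2(\bH)[I]=0$ in both types whenever $n\ge3$.
\end{theorem}

\begin{proof}
The complex is graded by the sum of the ranks of the factors, and $\epsilon$ maps the piece of total rank $r$ into $\F t^r$. So we may fix $r$. A given cochain involves finitely many polyhedra, so we may also fix an admissible $J$ and replace $\cH$ by $\cH_J$. We take $J=\R$ in the unbounded type and $J$ compact in the bounded type.

\smallskip\noindent\emph{A basis.} Send the basis element $Q_1\otimes\cdots\otimes Q_k$ in the summand $F$ to the pair $(F,Q_1\sq\cdots\sq Q_k)$. By Proposition \ref{prop:free} and Lemma \ref{lem:sep}, this identifies the basis with the pairs $(F,P)$ in which $P\in\cH_J$ has rank $r$ and $F$ is a chain in $\Sep(P)$. The differential becomes
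\begin{equation}\label{eq:d}
d(F,P)=\sum_A(-1)^{\#\{S\in F\,:\,S\subsetneq A\}}\,\big(F\cup\{A\},\,P_{F\cup\{A\}}\big).
\end{equation}
The sum is over the proper nonempty $A\in\cL_F\setminus F$ with $z_P(A)<\infty$. We have $P_{F\cup\{A\}}\supseteq P$, with equality exactly when $A\in\Sep(P)$.

\smallskip\noindent\emph{Finiteness.} Any finite set of polyhedra is contained in a finite set $\cX$ closed under the operations $P\mapsto P_G$. For $J=\R$, these operations only replace values of $z_P$ by $\infty$. For $J=[a,b]$, put $\tilde z_P(A)=z_P(A)-a|A|$. Then \eqref{eq:PF} reads
\[
\tilde z_{P_G}(A)=\min_{B\in\cL_G}\big(\tilde z_P(B)+(b-a)|A\setminus B|\big).
\]
So the values of $\tilde z$ stay in finitely many cosets of $(b-a)\Z$. They also lie in $[0,(b-a)n]$, so there are finitely many of them.

The pairs $(F,P)$ with $P\in\cX$ span a finite-dimensional subcomplex $\Omega_\cX$, and every cochain lies in such a subcomplex.

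\smallskip\noindent\emph{A filtration.} List $\cX$ so that each polyhedron comes after those that strictly contain it. By \eqref{eq:d}, the initial segments of the list give subcomplexes of $\Omega_\cX$. The successive quotient belonging to $P$ is the augmented simplicial cochain complex of the order complex of $\Sep(P)$, with chains of $k-1$ sets placed in degree $k$.

Now apply Lemma \ref{lem:tri}. In case 1, the quotient lives in degree $1$. In case 2, the order complex is a cone, so the quotient is acyclic. In case 3, the order complex is an $(n-2)$-sphere, so the cohomology is one-dimensional and lies in degree $n$. Case 3 occurs for at most one $P$, and never for $J=\R$.

It follows that $\Ho^k(\Omega_\cX)=0$ for $1<k<n$, that $\dim\Ho^n(\Omega_\cX)\le1$, and that $\Ho^n(\Omega_\cX)=0$ when $J=\R$. This proves the vanishing statements.

In the bounded type, the differential of a basis element of degree $n-1$ has exactly two terms. They have the same coefficient and the same total rank, and their flags have opposite signs. So $\epsilon$ kills coboundaries. It is nonzero on each basis element of degree $n$. Since $\dim\Ho^n(\Omega_\cX)\le1$, it is injective on $\Ho^n(\Omega_\cX)$.
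\end{proof}

\section{The splitting theorem}\label{sec:split}

\subsection{Lifting through the indicator map}

\begin{lemma}\label{lem:primlift}
If $\bH$ is $\square$-closed, every primitive element of $\I(\bH)$ is the image of a primitive element of $\bH$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, and the bounded type follows from Lemma \ref{lem:noprim}. In the unbounded type we use the projector of Loday and Ronco \cite{LR}. With $J=\R$, define a linear map on $\bH[I]$ by
\[
e(P)=\sum_{F:\ \Delta_FP\ne0}(-1)^{\ell(F)-1}P_F.
\]
The function $z_{P_F}$ equals $z_P$ on $\cL_F$ and is $\infty$ elsewhere. Let $S$ be proper and nonempty. Then $\Delta_{S,T}P_F$ vanishes unless $S\in\cL_F$ and $z_P(S)<\infty$. In that case it is unchanged by adding $S$ to $F$ or removing $S$ from $F$. So the terms cancel in pairs, and $e(P)$ is primitive.

Next, $\Psi(Q_1\sq\cdots\sq Q_k)$ is the image of $\Psi(Q_1)\otimes\cdots\otimes\Psi(Q_k)$ under a fixed linear map. This map concatenates the weighted flags and sums over the choices, at each of the $k-1$ junctions, of whether to merge the two adjacent blocks and add their weights.

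Now suppose $\pi x$ is primitive. Then $\Psi^{\otimes k}\Delta_Fx=0$ whenever $k=\ell(F)\ge2$. Hence $\Psi(e(x))=\Psi(x)$, and $\pi e(x)=\pi x$ by Theorem \ref{thm:AS}.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\bH$ be $\square$-closed. Suppose that $c\in\Omega^2(\bH)[I]$ is a cocycle and that $u\in\I(\bH)[I]$ satisfies $du=(\pi\otimes\pi)c$. Then there is an $h\in\bH[I]$ with $dh=c$ and $\pi h=u$.
\end{proposition}

\begin{proof}
If $n\le2$, any lift of $u$ works, since $\pi$ is injective on one-element sets. If $n\ge3$, Theorem \ref{thm:cobar} gives $h_1$ with $dh_1=c$. Then $u-\pi h_1$ is primitive, so it equals $\pi h_2$ for a primitive $h_2$ by Lemma \ref{lem:primlift}. Take $h=h_1+h_2$.
\end{proof}

\subsection{The product decomposition}

\begin{proof}[Proof of Theorem \ref{A}]
1. Since $\bH$ is commutative, $\bV\cap\bH_+^2=0$ by Lemma \ref{lem:euler}. By Maschke's theorem, $\bV[n]$ has an $S_n$-invariant complement in $\bH[n]$ that contains $\bH_+^2[n]$. Let $\rho$ be the projection along this complement.

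2. We construct $f$ by induction on $n$, starting with the identity on the empty set. Suppose that $f$ is defined on smaller sets, where it is natural, preserves products and coproducts, and satisfies $\pi f=g$ and $\rho f=\theta$. For $x\in\bK[I]$, the value $h=f(x)$ is required to satisfy
\begin{equation}\label{eq:three}
dh=(f\otimes f)\,dx,\qquad\pi h=g(x),\qquad\rho h=\theta(x).
\end{equation}
Two solutions differ by an element of $\bV$ killed by $\rho$, so there is at most one.

The cochain $c=(f\otimes f)\,dx$ is a cocycle, because $f$ preserves coproducts on smaller sets. Also $(\pi\otimes\pi)c=(g\otimes g)\,dx=d\,g(x)$. By Proposition \ref{prop:lift}, some $h$ satisfies the first two equations. Adding $\theta(x)-\rho(h)\in\bV$ preserves them and achieves the third. So \eqref{eq:three} has a unique solution, which we take as $f(x)$. Uniqueness shows that $f$ is linear and commutes with relabeling.

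It remains to check products. Let $x=x'x''$, where $x'$ and $x''$ live on nonempty sets, and put $h=f(x')f(x'')$. For $S,T\neq\emptyset$, the compatibility axiom expresses $\Delta_{S,T}h$ through the coproducts of $f(x')$ and $f(x'')$ and through products on $S$ and on $T$. All these sets are smaller than $I$, so $\Delta_{S,T}h=(f\otimes f)\Delta_{S,T}x$ by induction. Moreover $\pi h=g(x')g(x'')=g(x)$ and $\rho h=0=\theta(x)$. Thus $h$ solves \eqref{eq:three}, and $f(x'x'')=f(x')f(x'')$.

3. Take $\bK=\I(\bH)$, $g=\mathrm{id}$, and $\theta=0$.
\end{proof}

The strong valuations on $\bH$ are the linear functions that factor through $\pi$. Ardila and Sanchez showed that they are closed under convolution, and that the valuative characters form a subgroup of the character group. A Hopf section $s$ gives more.

\begin{corollary}
Let $\bH$ be $\square$-closed. The map $\phi\mapsto\phi\circ s\circ\pi$ is a projection from all linear functions on $\bH$ onto the strong valuations. It preserves convolution, multiplicativity, and invariance under relabeling. In particular, the group of valuative characters is a retract of the character group.
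\end{corollary}

\begin{proof}
The map $s\pi$ is a Hopf morphism, and $\pi s\pi=\pi$.
\end{proof}

\begin{example}\label{ex:oct}
Let $A_{ij}$ be the rank $2$ matroid on $[4]$ whose only nonbasis is $\{i,j\}$. Let $N_{12|34}=U_{1,2}\oplus U_{1,2}$ have components $\{1,2\}$ and $\{3,4\}$. Cutting the octahedron in half gives the primitive relation
\[
R=U_{2,4}-A_{12}-A_{34}+N_{12|34}.
\]
Its three relabelings span $\ie\cap\mathbf M[4]$, and there are no relations on smaller sets. We may let $\rho$ send $A_{12}$ to $-R/2$, extend by symmetry, and kill all other matroids on $[4]$. The resulting section has $s[U_{2,4}]=U_{2,4}$ and
\[
s[A_{12}]=\tfrac12\big(U_{2,4}+A_{12}-A_{34}+N_{12|34}\big).
\]
\end{example}

\section{Universality}\label{sec:univ}

\subsection{The indicator Hopf monoids of polytopes and matroids}

\begin{proof}[Proof of Theorem \ref{B}]
2. The case $n=1$ is clear, so let $n\ge2$. By Theorem \ref{A}.3, the cobar complex of $\I(\bH)$ is a retract of that of $\bH$. So its cohomology vanishes in degrees $1<k<n$ by Theorem \ref{thm:cobar}, and in degree $1$ by Lemma \ref{lem:noprim}. The map $\pi$ is bijective on $\Omega^n$ and surjective on $\Omega^{n-1}$, so the two complexes have the same $\Ho^n$. The map $\epsilon$ identifies it with the span of the $t^r$, where $r$ is a sum of $n$ elements of $\Lambda$.

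1. Let $\nu$ be a norm on $\bK$ as in the statement. By Theorem \ref{thm:AS}, there is a unique Hopf morphism $g:\bK\to\I(\GP^+)$ with $\zeta g=\nu$. We show by induction on $n$ that $g(\bK[I])\subseteq\I(\bH)[I]$. For $n=1$, this is the hypothesis on $\nu$.

Let $n\ge2$ and $x\in\bK[I]$. By induction, $d\,g(x)$ is a $2$-cocycle of $\I(\bH)$. If $I=\{i,j\}$, then up to sign
\[
\epsilon(d\,g(x))=m(\nu\otimes\nu)\Delta_{i,j}x-m(\nu\otimes\nu)\Delta_{j,i}x=\nu(x)-\nu(x)=0.
\]
So for every $n\geq 2$, part 2 gives $u\in\I(\bH)[I]$ with $du=d\,g(x)$. Since $\zeta$ is a norm on $\I(\bH)$, for any proper decomposition of $I$ we have
\[
\zeta(u)=m(\zeta\otimes\zeta)\Delta_{S,T}\,g(x)=m(\nu\otimes\nu)\Delta_{S,T}x=\nu(x)=\zeta(g(x)).
\]
Thus $g(x)-u$ is primitive and is killed by $\zeta$. It is therefore killed by $\Psi$, and $g(x)=u$.
\end{proof}

Let $u_i$ and $v_i$ be the functions on matroids on $\{i\}$ that detect a loop and a coloop, respectively.

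\begin{corollary}\label{cor:pres}
Under convolution, the $\F$-valued strong valuations on matroids form the monoid in species generated by $u$ and $v$, subject only to
\[
u_iu_j=u_ju_i,\qquad v_iv_j=v_jv_i,\qquad u_iv_j+v_iu_j=u_jv_i+v_ju_i.
\]
This monoid is Koszul.
\end{corollary}

\begin{proof}
The monoid is dual to $\I(\mathbf M)$, so its bar complex is dual to $\Omega(\I(\mathbf M))$. Its minimal generators and minimal relations are therefore dual to $\Ho^1$ and $\Ho^2$. By Theorem \ref{B}.2, these live on sets of size $1$ and $2$, respectively. The three relations are the coefficients of $1$, $t^2$, and $t$ in $\epsilon$.
\end{proof}

The statement that $u$ and $v$ generate is already contained in \cite{DF}.

\begin{remark}
The proof of Theorem \ref{B}.1 shows that $\I(\bH)\subseteq\I(\GP^+)$ depends only on $\Lambda$. So the matroids representable over a fixed infinite field already span $\I(\mathbf M)$, and a section for them is a section for any larger family of matroids. Thus $\pi$ splits for every such family, whether or not it is $\square$-closed.
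\end{remark}

\subsection{Embeddings}

\begin{lemma}\label{lem:regular}
For $n\ge2$, the $S_n$-module $(\Prim(\GP)\cap\ie)[n]$ contains a direct sum of $2^{\aleph_0}$ regular representations.
\end{lemma}

\begin{proof}
The function $z_0(X)=|X|(n-|X|)$ satisfies the submodular inequality with slack at least $2$ on incomparable pairs. Fix a proper nonempty set $A$. For $\alpha,\beta\in\{0,1\}$, increase $z_0$ by $\alpha$ at $A$ and by $\beta$ at $[n]\setminus A$. The result is submodular and defines a polytope $P_{\alpha\beta}$.

No proper nonempty $S$ is comparable with both $A$ and its complement. So $\Delta_{S,T}P_{\alpha\beta}$ is independent of $\alpha$ or of $\beta$. Hence $q=P_{00}-P_{01}-P_{10}+P_{11}$ is primitive, and so are its translates. They lie in $\ie$ by Lemma \ref{lem:noprim}.

For $\lambda\in[0,1]$, let $q_\lambda$ be the translate of $q$ by $N(1,2,\dots,n)+\lambda e_1$. Take $N$ so large that every point of every polytope in $q_\lambda$ has strictly increasing coordinates. For $\sigma\in S_n$, each polytope in $\sigma q_\lambda$ determines $\sigma$ by the order of its coordinates, and determines $\lambda$ by its rank. So the elements $\sigma q_\lambda$ are linearly independent.
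\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The conditions are necessary, since $\GP^+$ is commutative, its components have dimension at most $2^{\aleph_0}$, and $\zeta$ is a norm on $\GP$ that is injective on one-element sets.

For sufficiency, let $\bH=\GP^+$ in part 1 and $\bH=\GP$ in part 2. We first find a Hopf morphism $g:\bK\to\I(\bH)$ that is injective on one-element sets. In part 2 it is given by Theorem \ref{B}.1. In part 1, choose a linear injection $\chi_1:\bK[1]\to\F\{t\}$, and put
\[
\chi=\frac1{n!}\sum_{F\text{ complete}}m\circ\chi_1^{\otimes n}\circ\Delta_F\qquad\text{on }\bK[I].
\]
Each pair of complete flags on $S$ and $T$ is induced by $\binom n{|S|}$ complete flags on $S\sqcup T$. By the compatibility axiom, $\chi$ is therefore a character, and Theorem \ref{thm:AS} gives $g$.

For $n\ge2$, the module $\Prim(\bK)[n]$ embeds in $\bV[n]$, by Maschke's theorem and Lemma \ref{lem:regular}. Since $\bK$ is commutative, Lemma \ref{lem:euler} provides an invariant complement of $\Prim(\bK)[n]$ containing $\bK_+^2[n]$. Extend the embedding by zero on this complement, and use the zero map for $n=1$. This defines an infinitesimal character $\theta:\bK\to\bV$.

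The morphism $f:\bK\to\bH$ of Theorem \ref{A}.2 satisfies $\pi f=g$ and $\rho f=\theta$, so it is injective on primitive elements. It is injective by Lemma \ref{lem:inj}.
\end{proof}

\begin{example}
Let $\bK$ be the linearization of a commutative Hopf monoid in set species, with finite components and a single structure on a point. Sending every structure to $1$ is a norm, so $\bK$ embeds in $\GP$. On the other hand, $\mathbf P$ does not embed in $\GP$. A norm would take both the values $\nu(\bullet)^2$ and $0$ on the two-element chain, so $\nu(\bullet)=0$.
\end{example}

\section{The limits of the splitting theorem}\label{sec:limits}

\subsection{Positive characteristic}

Here $\F$ has characteristic $p>0$. The span $\I(\bH)$ of the $\F$-valued indicator functions is a monoid under the external product of functions.

\begin{proof}[Proof of Theorem \ref{D}.1]
Let $I=\{i,i':i\in\Z/p\}$, a set of size $2p$. If $\bH\supseteq\mathbf M$, put
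\[
U=\{x\in[0,1]^I:x(I)=p\},\qquad y_i=x_i+x_{i'}-1.
\]
If instead $\bH\supseteq\mathbf P$, put $U=\{x\in\R^I:x(I)=0\}$ and $y_i=x_i+x_{i'}$. For $X\subseteq\Z/p$, let $U_X$ be the part of $U$ where $y_i\le0$ for all $i\in X$.

In the first case, $U_X$ is the polytope of the rank $p$ truncation of a direct sum of coloops and copies of $U_{1,2}$. In the second case it is a preposet cone, whose indicator function is an integer combination of those of poset cones \cite[Proposition 9.1 and its proof]{AS}. In both cases $[U_X]\in\I(\bH)$.

On $U$ we have $\sum y_i=0$, so the $y_i$ are never all positive. Expanding the product of the functions $1-\mathbf 1_{y_i\le0}$ on $U$ gives
\begin{equation}\label{eq:incl}
\sum_{X\subseteq\Z/p}(-1)^{|X|}[U_X]=0.
\end{equation}
Also $U_{\Z/p}=\prod_iL_i$, where the $L_i\subset\R^{\{i,i'\}}$ are copies of a segment or a line $L$.

Suppose $s$ is a natural multiplicative section. The indicator function of $L$ has infinite support, so some one-dimensional $Q$ appears in $s[L]$ with a coefficient $c\ne0$. Let $N$ be the product of the copies of $Q$ on the ordered pairs $(i,i')$, and let $N'$ be the product of the copies on the pairs $(i,(i+1)')$. For $h\in\bH[I]$, let $\phi(h)$ be the coefficient of $N$ in $h$ minus the coefficient of $N'$.

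Both $N$ and $N'$ are fixed by the cyclic shift $i\mapsto i+1$, $i'\mapsto(i+1)'$. So $\phi s[U_X]$ is constant on cyclic orbits of subsets $X$. All orbits have size $p$, except those of $\emptyset$ and $\Z/p$. Applying $\phi s$ to \eqref{eq:incl} gives
\[
\phi s[U]+(-1)^p\,\phi\Big(\prod_is[L_i]\Big)=0.
\]
The element $s[U]$ is invariant under all permutations of $I$, and $N'$ is a relabeling of $N$. So the first term is $0$.

In $\prod_is[L_i]$, the coefficient of $N$ is $c^p$. The coefficient of $N'$ is $0$, because $x_0+x_{0'}$ is constant on every polyhedron in this product but not on $N'$. Hence $c^p=0$, a contradiction.
\end{proof}

\subsection{A class of matroids that does not split}

Let $B$ be the loopless rank $2$ matroid on five elements with exactly one parallel pair. Let $\cH$ consist of the direct sums of minors of copies of $B$.

\begin{proof}[Proof of Theorem \ref{D}.2]
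The connected members of $\cH$ on $[5]$ are the ten labelings $B_{ij}$ of $B$. The polytope of $B_{ij}$ is the part of the hypersimplex $\{x\in[0,1]^5:\sum x_k=2\}$ where $x_i+x_j\le1$. All other rank $2$ members have dimension at most $3$.

Consider the point with $x_i=x_j=1/2$ and all other coordinates $1/3$. Two generic points of the hypersimplex near it, on opposite sides of $x_i+x_j=1$, lie in exactly the same members of $\cH$, except for $B_{ij}$. So no $B_{ij}$ appears in an element of $(\ie\cap\bH)[5]$.

Suppose $s$ is a Hopf section. Then $s[B]=B+h$, where $h$ is a combination of disconnected matroids. Fix an element $e$, and let $S=[5]\setminus e$. Let $\kappa$ be the linear map that fixes connected matroids and kills disconnected ones.

If $N$ is disconnected and $N\backslash e$ or $N/e$ is connected, then $e$ is a loop or a coloop of $N$. In that case $N\backslash e=N/e$ and $N/S=N|_e$. So after exchanging tensor factors, $(\kappa\otimes\mathrm{id})\Delta_{S,e}h$ equals $(\mathrm{id}\otimes\kappa)\Delta_{e,S}h$. Since $s$ preserves coproducts and fixes one-element matroids, this reads
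\[
\kappa\big(s[B\backslash e]-B\backslash e\big)\otimes\text{loop}=\kappa\big(s[B/e]-B/e\big)\otimes\text{coloop}.
\]
Both sides must vanish.

The deletions of $B$ are the copies of $U_{2,4}$ and $A_{12}$ from Example \ref{ex:oct}. Hence $\kappa s[U_{2,4}]=U_{2,4}$ and $\kappa s[A_{ij}]=A_{ij}$. Also $N_{12|34}\in\cH$, and $\kappa s[N_{12|34}]=0$ because $s$ is multiplicative. Applying $\kappa s$ to the relation $\pi(R)=0$ gives $U_{2,4}-A_{12}-A_{34}=0$ in $\bH$, which is false.
\end{proof}

\section{Appendix: Primitive elements}

Both lemmas are standard, and we include proofs for convenience.

\begin{lemma}\label{lem:euler}
If $\bK$ is a commutative connected Hopf monoid in characteristic $0$, then $\Prim(\bK)\cap\bK_+^2=0$.
\end{lemma}

\begin{proof}
By commutativity, the $j$th convolution power $\psi_j$ of the identity is multiplicative. On a nonempty set we have $\psi_j=\sum_F\binom j{\ell(F)}m_F\Delta_F$, where $m_F$ is the iterated product. This is a polynomial in $j$ with no constant term, so its linear coefficient kills $\bK_+^2$. That coefficient fixes every primitive $x$, because $\psi_j(x)=jx$.
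\end{proof}

\begin{lemma}\label{lem:inj}
A morphism $f$ of connected comonoids that is injective on primitive elements is injective.
\end{lemma}

\begin{proof}
Suppose $x\ne0$ lies in the kernel and has a ground set of minimal size. For $S,T\ne\emptyset$, the map $f\otimes f$ is injective on the component containing $\Delta_{S,T}x$, and it kills $\Delta_{S,T}x$. So $x$ is primitive, a contradiction.
\end{proof}

\end{document}
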